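\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\mb}{\overline{\mathcal{M}}_{0,3}}
\newcommand{\opp}[1]{\widetilde{\Omega}_{#1^\vee}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}
\title{The equivariant quantum Pieri rule from a height function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mihalcea's equivariant quantum Pieri rule for the Grassmannian $Gr(p,m)$. The trace of $\mathrm{diag}(1,\dots,m)$ on a $p$-plane varies by at most $d(m-1)$ along a rational curve of degree $d$. This estimate leaves room for only three kinds of terms in the rule, and its equality case exhibits the line which produces the quantum term. Neither the quantum nor the equivariant Pieri rule is assumed.
\end{abstract}
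\maketitle

\section{Introduction}

Let $X=Gr(p,m)$ be the variety of $p$-dimensional subspaces of $\cx^m$, where $0<p<m$, and let $T$ be the diagonal torus of $GL_m(\cx)$. Givental and Kim (\cite{GK,Kim}) constructed a common deformation $QH^*_T(X)$ of the quantum and the equivariant cohomology rings of $X$. It is an algebra over $\Lambda[q]$, where $\Lambda=H^*_T(pt)=\z[T_1,\dots,T_m]$, and the Schubert classes $\sigma_\lambda$ form a basis. The structure constants in
\[
\sigma_\lambda\circ\sigma_\mu=\sum_{d\geqslant 0}\sum_\nu c_{\lambda,\mu}^{\nu,d}\,q^d\sigma_\nu
\]
are the \textit{equivariant quantum Littlewood-Richardson} (EQLR) \textit{coefficients}.

Mihalcea (\cite{Mi1}) computed the products with the Schubert divisor and showed that they determine all the others. For this reason his rule is still used to identify algebraic models with $QH^*_T(X)$; see \cite{KV} for a recent instance. Our aim is to derive the rule from the definition of the EQLR coefficients, by one elementary inequality.

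\medskip
\noindent\textbf{Conventions:} A partition is a sequence of integers $m-p\geqslant\lambda_1\geqslant\dots\geqslant\lambda_p\geqslant 0$, and $|\lambda|=\sum\lambda_i$. Stable maps have genus $0$. Signs are as in \cite{Mi1}: if $e_1,\dots,e_m$ is the standard basis of $\cx^m$, then $c_1^T(\cx e_i)=-T_i$.

\medskip
\noindent\textbf{Notations:} Put $\Box=(1,0,\dots,0)$, and write $\mu\to\lambda$ if $\mu$ is $\lambda$ with one box added. Partitions correspond bijectively to $p$-element subsets of $\{1,\dots,m\}$ by
\[
I(\lambda)=\{m-p+i-\lambda_i : 1\leqslant i\leqslant p\},
\]
and $E_\lambda\in X$ denotes the span of the $e_a$ with $a\in I(\lambda)$. The partition $\lambda^-=(\lambda_2-1,\dots,\lambda_p-1,0)$ is defined when $\lambda_1=m-p$ and $\lambda_p>0$; it is what remains of $\lambda$ after deleting a border rim of $m-1$ boxes. Equivalently, $\lambda^-$ exists when $1\in I(\lambda)$ and $m\notin I(\lambda)$, and then $I(\lambda^-)$ is $I(\lambda)$ with $1$ replaced by $m$.

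\subsection{Statement of the results}
We prove the following result (\cite{Mi1}, Thm.~1).

\begin{thm}[Equivariant quantum Pieri rule]\label{pieri}
For every partition $\lambda$,
\[
\sigma_\lambda\circ\sigma_\Box=\sum_{\mu\to\lambda}\sigma_\mu+\Bigl(\sum_{i\in I(\lambda)}T_i-\sum_{j=m-p+1}^mT_j\Bigr)\sigma_\lambda+q\,\sigma_{\lambda^-}
\]
in $QH^*_T(X)$, with $\sigma_{\lambda^-}=0$ when $\lambda^-$ is not defined.
\end{thm}

It comes from a bound on curves joining a Schubert variety $\Omega_\lambda$, of codimension $|\lambda|$, to an opposite Schubert variety $\opp{\nu}$, of dimension $|\nu|$.

\medskip
\noindent\textbf{Main Lemma.} \textit{Suppose that the image of a stable map of degree $d\geqslant 0$ contains points $V\in\Omega_\lambda$ and $W\in\opp{\nu}$. Then
\[
|\lambda|-|\nu|\leqslant md-d.
\]
If equality holds, then $V=E_\lambda$ and $W=E_\nu$. If it holds with $d=1$, then $\nu=\lambda^-$.}

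\medskip
The grading allows $q^d\sigma_\nu$ to occur in $\sigma_\lambda\circ\sigma_\Box$ only if $|\lambda|-|\nu|\geqslant md-1$. Just three values of the pair $(d,|\lambda|-|\nu|)$ satisfy both inequalities, and they give the three terms of the Theorem.

\medskip
\noindent\textit{Remarks:} 1. The proof in \cite{Mi1} takes as known the quantum Pieri rule (\cite{Be}) and the equivariant one (\cite{KT}), and excludes further terms by Schubert calculus on $Gr(p-d,m)$ and $Gr(p+d,m)$. The proof in \cite{Mi2} also starts from the quantum and the equivariant rules, and excludes further terms by dimension counts on the space of stable maps and on its boundary. Buch and Mihalcea (\cite{BM}) combine the divisor axiom with a formula for two-point invariants, which uses the irreducibility of curve neighborhoods and a unirationality theorem from \cite{BCMP}; they also give a shortened argument, again through curve neighborhoods. The proofs in \cite{Mi2,BM} apply to every $G/P$, whereas ours is for Grassmannians. In exchange it needs none of the tools just listed. We use the classical Pieri rule, Riemann-Roch in genus $0$, and the enumerative meaning of ordinary Gromov-Witten invariants. Kleiman's theorem enters only through the last of these, in order to count a single line.

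2. The closest earlier arguments are those of \cite{Bu} and \cite{Mi1}. Lemma \ref{kernel} is Buch's bound on the kernel of a curve (\cite{Bu}, Lemma 1), extended to reducible curves in \cite{Mi1}. Forcing $d=1$ by comparing such a bound with the grading is also an idea from \cite{Bu}; see \cite{FW} for a related argument on $G/P$. The use of Fact 1 below follows \cite{Mi1}. Our height is the Rayleigh trace, and Lemma \ref{height} is a case of an inequality of Hersch and Zwahlen (\cite{HZ}; see \cite{F2}, \S 6). All three statements are proved here. What we add is the observation that this trace, for the eigenvalues $1,\dots,m$, gives the vanishing and the surviving quantum term in one step.

\section{Preliminaries}

We fix the definitions and recall two general properties of the EQLR coefficients.

\subsection{Classical cohomology of the Grassmannian}
Let $I(\lambda)=\{a_1<\dots<a_p\}$. A complete flag $G_\bullet$ defines the Schubert variety
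\[
\Omega_\lambda(G_\bullet)=\{V\in X:\dim(V\cap G_{a_i})\geqslant i\text{ for all }i\}.
\]
Write $\Omega_\lambda$ when $G_k=\langle e_1,\dots,e_k\rangle$ is the standard flag, and $\widetilde\Omega_\lambda$ when $G_k=\langle e_{m+1-k},\dots,e_m\rangle$ is the opposite flag. With $\lambda^\vee=(m-p-\lambda_p,\dots,m-p-\lambda_1)$, this gives
\[
\opp{\lambda}=\{W\in X:\dim(W\cap\langle e_{a_i},\dots,e_m\rangle)\geqslant p+1-i\text{ for all }i\}.
\]
Let $S$ be the tautological subbundle on $X$. The divisor $\Omega_\Box$ is a hyperplane section in the Pl\"ucker embedding, namely the zero scheme of the $T$-equivariant map
\begin{equation}\label{section}
\det S\longrightarrow\det\bigl(\cx^m/\langle e_1,\dots,e_{m-p}\rangle\bigr).
\end{equation}
The classical Pieri rule (\cite{F1}, \S 9.4) says that for $|\nu|=|\lambda|+1$ the ordinary intersection number $\int_X[\Omega_\lambda]\,[\Omega_\Box]\,[\opp{\nu}]$ is $1$ if $\nu\to\lambda$, and $0$ otherwise.

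\subsection{Equivariant quantum cohomology}
Let $M=\mb(X,d)$ be the space of stable maps $(C,p_1,p_2,p_3;f)$ of degree $d$. It is a projective $T$-variety of dimension $p(m-p)+md$, with evaluation maps $ev_i:M\to X$, and $M=X$ if $d=0$ (\cite{FP}). By definition (\cite{Kim}; \cite{Mi1}, \S 3.2),
\begin{equation}\label{def}
c_{\lambda,\mu}^{\nu,d}=\int_M ev_1^*[\Omega_\lambda]_T\cup ev_2^*[\Omega_\mu]_T\cup ev_3^*[\opp{\nu}]_T ,
\end{equation}
where the integral is the equivariant push-forward to a point. This is a homogeneous element of $\Lambda$. Its degree $|\lambda|+|\mu|-|\nu|-md$ is called the \textit{polynomial degree}, and it is nonnegative whenever the coefficient is nonzero.

\medskip
\noindent\textbf{Fact 1.} \textit{If $c_{\lambda,\mu}^{\nu,d}\neq 0$, then the image of some stable map of degree $d$ meets both $\Omega_\lambda$ and $\opp{\nu}$.}

\begin{proof}
The first and third factors in (\ref{def}) restrict to zero on the open sets $M\smallsetminus ev_1^{-1}(\Omega_\lambda)$ and $M\smallsetminus ev_3^{-1}(\opp{\nu})$, respectively. If these sets cover $M$, the cup product is zero.
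\end{proof}

\noindent\textbf{Fact 2.} \textit{Suppose that the polynomial degree is $0$, and let $G_\bullet$ be a general flag. Then $c_{\lambda,\mu}^{\nu,d}$ is the number of isomorphism classes of stable maps $(\mathbb{P}^1,p_1,p_2,p_3;f)$ of degree $d$ with $f(p_1)\in\Omega_\lambda$, $f(p_2)\in\Omega_\mu(G_\bullet)$ and $f(p_3)\in\opp{\nu}$.}

\medskip
Indeed, an equivariant integral of degree $0$ equals the ordinary integral, which counts such maps for three general flags (\cite{FP}, Lemma 14). The $GL_m(\cx)$-orbit of the pair (standard flag, opposite flag) is dense, so the first and third flags may be taken to be these two.

\section{Proof of the Main Lemma}

Give $\cx^m$ its standard Hermitian product. The \textit{height} of a unit vector $v=\sum x_je_j$ is
\[
h(v)=\sum_{j=1}^m j\,|x_j|^2 .
\]
This is a weighted average of the indices occurring in $v$. Hence if $v\in\langle e_a,\dots,e_b\rangle$, then $a\leqslant h(v)\leqslant b$, with $h(v)=a$ only for $v\in\cx e_a$ and $h(v)=b$ only for $v\in\cx e_b$.

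The height of a subspace $V$ is $h(V)=\sum h(v_i)$, where $\{v_i\}$ is an orthonormal basis of $V$. It does not depend on the basis, being the trace of $\mathrm{diag}(1,\dots,m)$ composed with the orthogonal projection onto $V$. Since $h(E_\lambda)$ is the sum of the elements of $I(\lambda)$, we have
\[
h(E_\nu)-h(E_\lambda)=|\lambda|-|\nu|.
\]

\begin{lemma}\label{height}
If $V\in\Omega_\lambda$, then $h(V)\leqslant h(E_\lambda)$, with equality only for $V=E_\lambda$. If $W\in\opp{\nu}$, then $h(W)\geqslant h(E_\nu)$, with equality only for $W=E_\nu$.
\end{lemma}

\begin{proof}
Let $I(\lambda)=\{a_1<\dots<a_p\}$. The Schubert conditions allow us to choose successively orthonormal vectors $v_i\in V\cap\langle e_1,\dots,e_{a_i}\rangle$, for $i=1,\dots,p$. Then $h(v_i)\leqslant a_i$, with equality only for $v_i\in\cx e_{a_i}$. Summing over $i$ gives the first assertion. The second follows on reversing the order of $e_1,\dots,e_m$.
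\end{proof}

\begin{lemma}\label{kernel}
If $V$ and $W$ lie in the image of a stable map $f:C\to X$ of degree $d$, then $\dim(V\cap W)\geqslant p-d$.
\end{lemma}

\begin{proof}
The bundle $f^*S\subset\cx^m\otimes\mathcal{O}_C$ has rank $p$ and degree $-d$, and $C$ has arithmetic genus $0$. By Riemann-Roch, $\dim H^0(C,f^*S)\geqslant p-d$. As $C$ is reduced, connected and projective, a section of $f^*S$ is a constant vector which lies in $f(x)$ for every $x\in C$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Put $K=V\cap W$. Complete an orthonormal basis of $K$ to one of $V$ by vectors $v_1,\dots,v_r$, and to one of $W$ by vectors $w_1,\dots,w_r$. Lemma \ref{kernel} says that $r\leqslant d$. By Lemma \ref{height}, and because unit vectors have height between $1$ and $m$,
\begin{equation}\label{chain}
|\lambda|-|\nu|\ \leqslant\ h(W)-h(V)\ =\ \sum_{i=1}^r\bigl(h(w_i)-h(v_i)\bigr)\ \leqslant\ d(m-1).
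\end{equation}
Equality on the left forces $V=E_\lambda$ and $W=E_\nu$. For $d=1$, equality on the right forces $r=1$, $v_1\in\cx e_1$ and $w_1\in\cx e_m$. If both hold, then $E_\lambda=K\oplus\cx e_1$ and $E_\nu=K\oplus\cx e_m$, which means that $\nu=\lambda^-$.
\end{proof}

\section{Equivariant quantum Pieri rule}

\begin{proof}[Proof of Theorem \ref{pieri}]
If $c_{\lambda,\Box}^{\nu,d}\neq0$, then its polynomial degree is nonnegative, and the Main Lemma applies by Fact 1. Thus
\[
md-1\ \leqslant\ |\lambda|-|\nu|\ \leqslant\ md-d ,
\]
and only the following three cases need to be considered.

\smallskip
\noindent\textit{Case 1: $d=0$ and $|\nu|=|\lambda|+1$.} The coefficient is an ordinary intersection number on $X$. By the classical Pieri rule, these terms add up to $\sum_{\mu\to\lambda}\sigma_\mu$.

\smallskip
\noindent\textit{Case 2: $d=0$ and $|\nu|=|\lambda|$.} Equality holds in the Main Lemma, so a point of $\Omega_\lambda\cap\opp{\nu}$ must equal both $E_\lambda$ and $E_\nu$. Hence only $\nu=\lambda$ contributes, and $\Omega_\lambda\cap\opp{\lambda}=\{E_\lambda\}$. This intersection is transverse. Indeed, in the chart of subspaces with basis
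\[
e_a+\sum_{j\notin I(\lambda)}x_{aj}e_j\qquad(a\in I(\lambda)),
\]
the two varieties are the complementary coordinate subspaces $\{x_{aj}=0\text{ for }j>a\}$ and $\{x_{aj}=0\text{ for }j<a\}$. Therefore (\ref{def}) is the restriction of $[\Omega_\Box]_T$ to the point $E_\lambda$, which by (\ref{section}) is
\[
c_1^T\bigl(\cx^m/\langle e_1,\dots,e_{m-p}\rangle\bigr)-c_1^T(E_\lambda)=\sum_{i\in I(\lambda)}T_i-\sum_{j=m-p+1}^mT_j .
\]

\smallskip
\noindent\textit{Case 3: $d=1$ and $|\nu|=|\lambda|-(m-1)$.} Equality holds again in the Main Lemma, so only $\nu=\lambda^-$ can contribute. Suppose that $\lambda^-$ exists and take $\nu=\lambda^-$. The polynomial degree is $0$. Every map counted in Fact 2 is an isomorphism onto a line, with $f(p_1)=E_\lambda$ and $f(p_3)=E_\nu$ by the Main Lemma. The Pl\"ucker line through these two points does lie in $X$, since $K=E_\lambda\cap E_\nu$ has dimension $p-1$: it is
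\[
L=\{K\oplus\cx(se_1+te_m) : [s:t]\in\mathbb{P}^1\}.
\]
For general $G_\bullet$ the hyperplane section $\Omega_\Box(G_\bullet)$ misses $E_\lambda$ and $E_\nu$, so it meets $L$ in exactly one point, distinct from both. This point must be $f(p_2)$. There is thus exactly one map, and $c_{\lambda,\Box}^{\lambda^-,1}=1$.
\end{proof}

\section{Example/Final remarks}

\subsection{An example}
In $Gr(2,4)$ take $\lambda=(2,1)$. Then $E_\lambda=\langle e_1,e_3\rangle$ has height $4$. The line $\langle e_3,se_1+te_4\rangle$ joins it to $E_{(0,0)}=\langle e_3,e_4\rangle$, of height $7$, so it realizes the largest possible gain $m-1=3$. The Theorem reads
\[
\sigma_{(2,1)}\circ\sigma_\Box=\sigma_{(2,2)}+(T_1-T_4)\sigma_{(2,1)}+q,
\]
in agreement with the table in \cite{Mi1}, \S 8.2.

\subsection{Final remarks}
In \cite{Mi1} the rule is deduced from a vanishing statement valid for every $\mu$. We did not need it, but it also follows from (\ref{chain}).

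\begin{prop}[\cite{Mi1}, Main Lemma]
If $|\lambda|+d^2>|\nu|+md$, then $c_{\lambda,\mu}^{\nu,d}=0$ for all $\mu$.
\end{prop}

\begin{proof}
Suppose that $c_{\lambda,\mu}^{\nu,d}\neq0$. Then $md\leqslant|\lambda|+|\mu|\leqslant 2p(m-p)\leqslant m^2/2$, and Fact 1 gives (\ref{chain}) with $r\leqslant d\leqslant m/2$. By Lemma \ref{height}, applied to the whole of $Gr(r,m)$, the height of an $r$-plane lies between $1+\dots+r$ and $(m-r+1)+\dots+m$. The sum in (\ref{chain}) is a difference of two such heights. Hence $|\lambda|-|\nu|\leqslant r(m-r)\leqslant d(m-d)$, contrary to the hypothesis.
\end{proof}

\end{document}
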